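\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\huno}{{\mathcal H}^{1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\hb}{L^{1,2}}
\newcommand{\gdot}{{\dot g}}
\newcommand{\K}{{\mathcal K}(\overline\Om)}
\newcommand{\Kmf}{{\mathcal K}_m^f(\overline\Om)}
\newcommand{\Kml}{{\mathcal K}_m^\lambda(\overline\Om)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Quasi-static growth of brittle fractures]
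{A short existence proof\\ for the quasi-static growth of brittle fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of G.~Dal Maso and
R.~Toader on the existence of quasi-static evolutions for plane cracks with a
bounded number of connected components. The bulk energy is written by means of
the orthogonal projection onto a space generated by smooth stress fields. Its
continuity with respect to the crack then follows from the Poincar\'e
inequality on circles and a cut-off argument, without potential theory and
without \v Sver\'ak's theorem. The competitors needed to pass to the limit in
the minimality condition are obtained by counting connected components.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In Griffith's theory \cite{Gri} a crack advances when the elastic energy it
releases pays for the new surface. Francfort and Marigo \cite{FM} turned this
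principle into an evolution problem governed by energy minimization. The first
existence theorem in continuous time is due to Dal Maso and Toader \cite{DT},
and concerns {\it anti-plane shear\/} with cracks that have a {\it bounded
number of connected components\/}. The aim of this paper is to prove their
theorem, under the same hypotheses, by a simpler argument.

Let $\Om\subset\R^2$ be a bounded connected open set with Lipschitz boundary.
Let $\partial_N\Om$ be a relatively open, possibly empty, subset of
$\partial\Om$ with finitely many connected components, and put
$\partial_D\Om:=\partial\Om\setminus\overline{\partial_N\Om}$. For a fixed
integer $m\ge1$ the {\it admissible cracks\/} are the elements of $\Kmf$, the
class of compact sets $K\subset\overline\Om$ with at most $m$ connected
components and finite one-dimensional Hausdorff measure $\huno(K)$. The
{\it total energy\/} of $K$ under the boundary displacement $g\in H^1(\Om)$ is
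\begin{equation}\label{energy}
\E(g,K):=\min_{v\in\V(g,K)}\int_{\Om\setminus K}|\nabla v|^2\,dx+\huno(K)\,,
\end{equation}
where $\V(g,K)$, described in Section~\ref{notation}, consists of the
displacements on $\Om\setminus K$ that agree with $g$ on
$\partial_D\Om\setminus K$. The result is the following
\cite[Theorem~1.1]{DT}.

\begin{theorem}\label{main}
Given $g\in AC([0,1];H^1(\Om))$ and $K_0\in\Kmf$, there is a function
$K\colon[0,1]\to\Kmf$ with the following properties:
\begin{itemize}
\item[(a)] $K_0\subset K(s)\subset K(t)$ whenever $0\le s\le t\le1$;
\item[(b)] $\E(g(0),K(0))\le\E(g(0),K)$ for all $K\in\Kmf$ containing $K_0$;
\item[(c)] if $0<t\le1$, then $\E(g(t),K(t))\le\E(g(t),K)$ for all $K\in\Kmf$
containing $\bigcup_{s<t}K(s)$;
\item[(d)] the function $t\mapsto\E(g(t),K(t))$ is absolutely continuous on
$[0,1]$;
\item[(e)] $\frac{d}{ds}\E(g(t),K(s))\big|_{s=t}=0$ for a.e.\ $t\in[0,1]$.
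\end{itemize}
Furthermore, if $K\colon[0,1]\to\Kmf$ is any function with properties (a)--(e),
and $u(t)$ is a minimizer in the definition of $\E(g(t),K(t))$, then
\begin{itemize}
\item[(f)] $\displaystyle\frac{d}{dt}\E(g(t),K(t))
=2\int_{\Om\setminus K(t)}\nabla u(t)\cdot\nabla\gdot(t)\,dx$ \ for a.e.\
$t\in[0,1]$.
\end{itemize}
\end{theorem}

As in \cite{FM} and \cite{DT}, the evolution is a limit of solutions of
incremental minimum problems. The difficulty lies in two facts needed to pass
to the limit, and it is their proofs that we replace.

The first fact is the {\it continuity of the bulk energy\/} with respect to the
Hausdorff convergence of the cracks. For Neumann problems, results of this type
are due to Chambolle and Doveri \cite{CD} and to Bucur and Varchon \cite{BV1},
\cite{BV2}, who introduced a duality argument. The proof for mixed conditions
in \cite[Sections 4 and 5]{DT} shows that the harmonic conjugate of a minimizer
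is constant quasi-everywhere on the components of the crack, that this property
is stable, by \v Sver\'ak's theorem \cite{Sve} on Dirichlet problems, and that
it characterizes the minimizers. The nonlinear version of Dal Maso, Ebobisse,
and Ponsiglione \cite{DEP} has the same structure, and Chambolle \cite{Ch} used
duality to extend the existence theorem to plane elasticity.

Here we work with {\it smooth\/} divergence free fields that vanish near the
crack (Section~\ref{projection}). Their local stream functions are continuous
and take a bounded number of values on the crack. We never examine the values
of the limit stream function $\psi$ on the limit crack. All we retain is that,
if $f$ vanishes near a certain finite set, the $L^2$ norm of $f(\psi)$ in the
$\e$-neighbourhood of the crack is $O(\e)$. This comes from the
one-dimensional Poincar\'e inequality, and it is just enough to remove the
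crack by a cut-off (Section~\ref{convergence}). The same computation serves at
interior and boundary points, whatever the topology of $\Om$.

The second fact is the {\it approximation of competitors\/}: if $H_n\to H$, a
crack $K\supset H$ is a limit of cracks $K_n\supset H_n$ which add,
asymptotically, no more length than $K$ does. In \cite[Lemmas 3.5--3.8]{DT}
this is obtained by studying how the components of $K\setminus H$ link those of
$H$. In Section~\ref{Hausdorff} we simply discard the part of $K$ within
distance about $\e$ from $H$. This leaves $o(1/\e)$ pieces, and each of them is
reattached at a cost $O(\e)$.

Finally, for an increasing family of cracks the minimizers are given by a
monotone family of orthogonal projections. This reduces the equivalence of (e)
and (f) to an algebraic identity (Section~\ref{increasing}). The proof is
completed in Section~\ref{evolution}.

Several ingredients are borrowed. The count of components in
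Lemma~\ref{count} is a form of the one in the proof of
\cite[Theorem~5.1]{DT}, and Corollary~\ref{Golab} and Lemma~\ref{Helly}, which
we prove again, are in \cite{DT}. Approximation by smooth divergence free
fields, and composition of a continuous stream function with a map that is flat
near its values on the crack, were used by Giacomini and Trebeschi
\cite[Section~3]{GT} to prove a density theorem in a fixed domain. Combining a
cut-off with Poincar\'e inequalities on small balls is a classical device; see
Grosjean, Lemenant, and Mougenot \cite{GLM} for its use in the stability of
Dirichlet problems. The derivation of the energy balance from two opposite
inequalities goes back to \cite{DT}, and we use it in the form that has become
standard through \cite{FL}, \cite{DFT}, and \cite{MM}. The existence theorems
of Francfort and Larsen \cite{FL} and of Dal Maso, Francfort, and Toader
\cite{DFT} need no bound on the number of components, but their cracks are not
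required to lie in $\Kmf$, so they solve a different problem. No result of the
papers mentioned in this introduction is assumed below.

\section{NOTATION AND PRELIMINARIES}\label{notation}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\Om;\R^2)$, $B_r(x)$ for open discs, and $R$ for the rotation by $\pi/2$.
Component always means connected component. The set
$\Gamma:=\overline{\partial_N\Om}$ is compact, has finite length, and has
finitely many components.

Let $\K$ be the space of compact subsets of $\overline\Om$ with the Hausdorff
metric $d_H$, the empty set being an isolated point. Convergence of sets always
refers to this metric, and $\dist(x,\emptyset):=+\infty$. We put
$\Kml:=\{K\in\Kmf:\huno(K)\le\lambda\}$.

For an open set $A\subset\R^2$ let
$\hb(A):=\{v\in L^2_{loc}(A):\nabla v\in L^2(A;\R^2)\}$. For $K\in\K$ and
$g\in H^1(\Om)$, the set $\V(g,K)$ consists of the functions
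$v\in\hb(\Om\setminus K)$ with $v=g$ on $\partial_D\Om\setminus K$. Near every
point of $\partial_D\Om\setminus K$ such a function is of class $H^1$ up to the
boundary \cite[Section~1.1.11]{Ma}, so the equality makes sense for the traces.
In \cite{DT} it is required quasi-everywhere, which is well known to be the
same condition. It says that $v-g$, extended by zero, is locally of class $H^1$
across $\partial_D\Om\setminus K$. With this extension we have
$\V(g,K)=g+\V(0,K)$ and
\begin{equation}\label{V0}
\V(0,K)=\big\{z\in\hb(\R^2\setminus(K\cup\Gamma)):
z=0\ \hbox{ a.e.\ outside }\Om\big\}\,.
\end{equation}
Sets of finite length are Lebesgue negligible, so for $K\in\Kmf$ the gradients
of these functions are elements of $L^2(\Om;\R^2)$.

Besides the basic calculus of Sobolev and absolutely continuous functions, and
Helly's selection theorem for real monotone functions, we use the following
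classical facts.

\begin{itemize}
\item[(F1)] The space $\K$ is compact (Blaschke). If compact connected sets
$C_n$ converge to $C$, then $C$ is connected and
$\huno(C)\le\liminf_n\huno(C_n)$ (Go\l\c ab). See
\cite[Theorems 3.16 and 3.18]{Fal}.
\item[(F2)] If $X$ is a compact connected metric space and $Y\ne X$ is a closed
subset, then every component of $Y$ meets the boundary of $Y$ in $X$
\cite[Lemma~6.1.25]{Eng}.
\item[(F3)] Any $x,y\in\overline\Om$ are joined in $\overline\Om$ by an arc of
length at most $c_\Om|x-y|$, where $c_\Om$ depends only on $\Om$. This is clear
in a Lipschitz chart, and extends to $\overline\Om$ by compactness and
connectedness.
\item[(F4)] A bounded Lipschitz domain $A$ has a bounded linear extension
operator $H^1(A)\to H^1(\R^2)$ which maps $W^{1,\infty}(A)$ into Lipschitz
functions \cite[Chapter~VI, Theorem~5]{St}.
\item[(F5)] Let $A\subset\R^2$ be open. A field in $L^2(A;\R^2)$ which is
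orthogonal to all divergence free fields in $C^\infty_c(A;\R^2)$ is the
gradient of a function in $\hb(A)$ \cite[Section~III.1]{Gal}. If $A$ is
connected, every function in $C^\infty_c(A)$ with integral zero is the
divergence of a field in $C^\infty_c(A;\R^2)$ \cite[Chapter~8]{Sp}.
\end{itemize}

\begin{corollary}\label{Golab}
If $K_n\in\Kml$ and $K_n\to K$, then $K\in\Kml$ and
$\huno(K)\le\liminf_n\huno(K_n)$.
\end{corollary}

\begin{proof}
Take a subsequence along which the lower limit is a limit, every $K_n$ has the
same number $k\le m$ of components $C^1_n,\dots,C^k_n$, and $C^j_n\to C^j$ for
each $j$. Then $K=C^1\cup\dots\cup C^k$. Apply (F1) to each $j$ and add.
\end{proof}

\section{APPROXIMATION IN THE HAUSDORFF METRIC}\label{Hausdorff}

In this section we construct the competitors used in Section~\ref{evolution}.

\begin{theorem}\label{approx}
Let $H_n\in\Kmf$ converge to $H$, and let $K\in\Kmf$ contain $H$. Then there
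are sets $K_n\in\Kmf$ such that $K_n\supset H_n$, $K_n\to K$, and
$$
\limsup_{n\to\infty}\huno(K_n\setminus H_n)\le\huno(K\setminus H)\,.
$$
\end{theorem}

The proof rests on the following lemma, which will be used again in
Section~\ref{convergence}.

\begin{lemma}\label{count}
Let $K\in\Kmf$, let $d\colon\R^2\to\R$ be $1$-Lipschitz, and let $a<b$. There
is a compact set $L$, with $K\cap\{d\ge b\}\subset L\subset K\cap\{d\ge a\}$,
which has at most $m+\huno(K\cap\{a\le d\le b\})/(b-a)$ components.
\end{lemma}

\begin{proof}
Let $L$ be the union of the components $C$ of $K\cap\{d\ge a\}$ that meet
$\{d\ge b\}$. At most $m$ of them are components of $K$. Any other $C$ meets
$\{d=a\}$, by (F2) applied in the component of $K$ containing $C$. Then
$d(C)\supset[a,b]$, so that $\huno(C\cap\{a\le d\le b\})\ge b-a$. As the sets
$C$ are disjoint, the bound follows. Being a finite union of compact sets, $L$
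is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Only large $n$ matter. If $H=\emptyset$, then $H_n=\emptyset$ and we take
$K_n:=K$. Otherwise let
$$
d:=\dist(\cdot,H)\,,\qquad \e_n:=d_H(H_n,H)+\tfrac1n\,,\qquad
\mu_n:=\huno(K\cap\{0<d\le2\e_n\})\,.
$$
Since $\huno(K)<+\infty$, we have $\mu_n\to0$. Let $L_n\subset K\setminus H$ be
given by Lemma~\ref{count} with $a=\e_n$ and $b=2\e_n$. The set
$A_n:=H_n\cup L_n$ has at most $2m+\mu_n/\e_n$ components, and
$d_H(A_n,K)\le3\e_n$.

We enlarge $A_n$ step by step. As long as two points of $A_n$ at distance at
most $6\e_n$ lie in different components of the current set, we add an arc in
$\overline\Om$ of length at most $6c_\Om\e_n$ joining them. Each step lowers the
number of components, so the process ends with a compact set $K_n\supset H_n$
such that
$$
\huno(K_n\setminus H_n)\le\huno(K\setminus H)+6c_\Om(2m\e_n+\mu_n)\,,\qquad
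d_H(K_n,K)\le(3+6c_\Om)\e_n\,.
$$

It remains to count the components $C_1,\dots,C_k$ of $K_n$. The compact sets
$C_j\cap A_n$ are non-empty and their mutual distances exceed $6\e_n$. Hence
their closed $3\e_n$-neighbourhoods are pairwise disjoint. These neighbourhoods
cover $K$, and each of them meets $K$, because $d_H(A_n,K)\le3\e_n$. So $K$ has
at least $k$ components, and $k\le m$.
\end{proof}

\section{THE BULK ENERGY AS A PROJECTION}\label{projection}

For $K\in\Kmf$ we introduce the space of {\it smooth stress fields\/}
$$
\St(K):=\big\{\sigma\in C^\infty_c(\R^2\setminus(K\cup\Gamma);\R^2):
\Div\sigma=0\ \hbox{ in }\Om\big\}\,.
$$
By restriction we regard it as a subspace of $L^2(\Om;\R^2)$, and we denote by
$P_K$ the orthogonal projection onto its closure.

\begin{proposition}\label{dual}
For every $K\in\Kmf$ we have
\begin{equation}\label{perp}
\St(K)^\perp=\{\nabla z:z\in\V(0,K)\}\,.
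\end{equation}
For every $g\in H^1(\Om)$ the minimum in (\ref{energy}) is attained, every
minimizer $u$ satisfies $\nabla u=P_K\nabla g$, and
\begin{equation}\label{EP}
\E(g,K)=\|P_K\nabla g\|^2+\huno(K)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $A:=\R^2\setminus(K\cup\Gamma)$. If $z\in\V(0,K)$ and $\sigma\in\St(K)$,
then $(\nabla z|\sigma)=-\int_Az\Div\sigma\,dx=0$ by (\ref{V0}).

Conversely, let $\xi\in\St(K)^\perp$, extended by zero outside $\Om$. By (F5),
$\xi=\nabla z$ with $z\in\hb(A)$. Let $C$ be a component of $A$, and let
$\phi\in C^\infty_c(C\setminus\overline\Om)$ have integral zero. By (F5) again,
$\phi=\Div\sigma$ with $\sigma\in C^\infty_c(C;\R^2)$. Then $\sigma\in\St(K)$,
and $\int z\phi\,dx=-(\xi|\sigma)=0$. Thus $z$ is a.e.\ constant on
$C\setminus\overline\Om$. Subtracting this constant on each $C$ not contained
in $\overline\Om$, we get $z\in\V(0,K)$. This proves (\ref{perp}).

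Therefore the gradients of the functions in $\V(g,K)$ form the affine space
$\nabla g+\St(K)^\perp$, whose unique element of least norm is $P_K\nabla g$.
\end{proof}

\section{CONVERGENCE OF THE PROJECTIONS}\label{convergence}

We now show that $P_K$, and with it the bulk energy, depends continuously on
the crack.

\begin{theorem}\label{conv}
Let $K_n\in\Kml$ converge to $K$. Then $P_{K_n}\xi\to P_K\xi$ strongly for
every $\xi\in L^2(\Om;\R^2)$.
\end{theorem}

Since projections are contractions, it follows that $P_{K_n}\xi_n\to P_K\xi$
whenever $\xi_n\to\xi$ strongly. To prove the theorem we need one estimate.

\begin{lemma}\label{Poinc}
Let $L\subset\R^2$ be a compact set with at most $p$ components, and let
$w\colon\R^2\to[0,1]$ be a Lipschitz function vanishing on $L$. Then, with an
absolute constant $c$,
$$
\int_{\{\dist(\cdot,L)<\e\}}w^2\,dx\le
c\,\e^2\Big(p+\int_{\R^2}|\nabla w|^2\,dx\Big)\qquad\hbox{for every }\e>0\,.
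$$
\end{lemma}

\begin{proof}
Choose a maximal family of points $x_j\in L$ with mutual distances at least
$\e$. The discs $D_j:=B_{2\e}(x_j)$ cover $\{\dist(\cdot,L)<\e\}$, and no point
belongs to more than $25$ of them. Hence at most $25p$ discs contain a whole
component of $L$, and for these we use $\int_{D_j}w^2\,dx\le4\pi\e^2$.

For any other disc, the component of $L$ through $x_j$ meets each circle
$\partial B_\rho(x_j)$ with $0<\rho<2\e$. So $w$ has a zero on this circle, and
for a.e.\ $\rho$
$$
\int_{\partial B_\rho(x_j)}w^2\,d\huno\le
(2\pi\rho)^2\int_{\partial B_\rho(x_j)}|\nabla w|^2\,d\huno\,.
$$
Integration in $\rho$ gives
$\int_{D_j}w^2\,dx\le(4\pi\e)^2\int_{D_j}|\nabla w|^2\,dx$. We conclude by
summing over~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
The spaces $\St(K)$ and $\V(0,K)$ depend only on $K\cup\Gamma$. After
increasing $m$ and $\lambda$, we may therefore assume that all the sets contain
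$\Gamma$. By Corollary~\ref{Golab}, $K\in\Kml$. As the limit is prescribed, we
are free to pass to subsequences, and we may assume that $P_{K_n}\xi\wto\sigma$
weakly. Every $\eta\in\St(K)$ belongs to $\St(K_n)$ for large $n$, hence
$(\xi-\sigma|\eta)=0$. We claim that
\begin{equation}\label{claim}
(\sigma|\nabla z)=0\qquad\hbox{for every }z\in\V(0,K)\,.
\end{equation}
By (\ref{perp}) this puts $\sigma$ in the closure of $\St(K)$, so that
$\sigma=P_K\xi$. The convergence is then strong, because
$\|P_{K_n}\xi\|^2=(P_{K_n}\xi|\xi)\to(P_K\xi|\xi)=\|P_K\xi\|^2$.

\smallskip\noindent{\it Localization.}
Each $x_0\in\overline\Om$ lies in an open rectangle $U$ such that $U\cap\Om$ is
a simply connected Lipschitz domain. Choose $r>0$ with
$\overline B_{3r}(x_0)\subset U$. By truncation it suffices to prove
(\ref{claim}) for bounded $z$. By a partition of unity we may then assume that
$|z|\le1$ and that $z$ vanishes outside one such disc $B:=B_r(x_0)$.

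\smallskip\noindent{\it Stream functions.}
Choose $\sigma_n\in\St(K_n)$ with $\|\sigma_n-P_{K_n}\xi\|\le1/n$. In
$U\cap\Om$ we have $\sigma_n=R\nabla\psi_n$, with
$\psi_n\in W^{1,\infty}(U\cap\Om)$ of mean value zero. By the Poincar\'e
inequality and (F4), the functions $\psi_n$ extend to Lipschitz functions on
$\R^2$ which are bounded in $H^1(\R^2)$. Along a subsequence, $\psi_n\to\psi$
weakly in $H^1(\R^2)$ and a.e., and $\sigma=R\nabla\psi$ a.e.\ in $U\cap\Om$.

Every point of $K_n\cap U$ has an open neighbourhood $N\subset U$ such that
$N\cap\Om$ is connected and $\sigma_n=0$ in $N$. Then $\psi_n$ is constant on
$N\cap\overline\Om$. Thus $\psi_n$ is locally constant on $K_n\cap U$.
Lemma~\ref{count}, with $d(x)=-|x-x_0|$, $a=-3r$, and $b=-2r$, gives compact
sets $L_n$ with at most $p:=m+\lambda/r$ components such that
$$
K_n\cap B_{2r}(x_0)\subset L_n\subset K_n\cap U\,.
$$
So $\psi_n$ takes at most $p$ values on $L_n$. Along a further subsequence the
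number of these values is constant and, listed in increasing order, they
converge in $[-\infty,+\infty]$. Let $Z$ be the finite set of their real
limits.

Fix $f\in C^\infty_c(\R\setminus Z)$ with $0\le f\le1$, and for $0<\e<r/3$ let
$$
A_\e:=\{x\in B:\dist(x,K)<2\e\}\,.
$$
For large $n$ we have $f(\psi_n)=0$ on $L_n$ and
$A_\e\subset\{\dist(\cdot,L_n)<3\e\}$. Moreover $\nabla(f(\psi_n))$ is bounded
in $L^2(\R^2;\R^2)$. Lemma~\ref{Poinc} and Fatou's lemma give a constant $M$,
independent of $\e$, such that
\begin{equation}\label{key}
\|f(\psi)\|_{L^2(A_\e)}\le M\e\,.
\end{equation}

\smallskip\noindent{\it Cut-off.}
Let $\varphi_\e:=\min\{(\dist(\cdot,K)/\e-1)^+,1\}$, and let $F$ be the
primitive of $f$ with $F(0)=0$. Both $\varphi_\e z$ and $F(\psi)$ belong to
$H^1(\R^2)$. Since rotated gradients are orthogonal to gradients,
$$
\int_{\R^2}f(\psi)\,R\nabla\psi\cdot\nabla(\varphi_\e z)\,dx=0\,.
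$$
Now $z$ and $\nabla z$ vanish a.e.\ outside $B\cap\Om$, and $R\nabla\psi=\sigma$
in $B\cap\Om$. Using (\ref{key}) we obtain
$$
\Big|\int_{B\cap\Om}\varphi_\e f(\psi)\,\sigma\cdot\nabla z\,dx\Big|
\le\frac1\e\int_{A_\e\cap\Om}f(\psi)\,|\sigma|\,dx
\le M\|\sigma\|_{L^2(A_\e\cap\Om;\R^2)}\,.
$$
As $\e\to0$ the sets $A_\e$ decrease to the negligible set $K\cap B$, and
$\varphi_\e\to1$ a.e. Therefore
$$
\int_{B\cap\Om}f(\psi)\,\sigma\cdot\nabla z\,dx=0\,.
$$
Finally, let $f$ tend pointwise to the characteristic function of
$\R\setminus Z$. Since $Z$ is finite, $\nabla\psi=0$ a.e.\ on $\{\psi\in Z\}$,
and dominated convergence yields (\ref{claim}).
\end{proof}

\section{INCREASING FAMILIES OF CRACKS}\label{increasing}

A function $K\colon[0,1]\to\K$ is called increasing if $K(s)\subset K(t)$ for
$s\le t$. The results of this section depend only on monotonicity and on
Proposition~\ref{dual}.

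\begin{lemma}\label{Helly}
Every sequence of increasing functions $K_n\colon[0,1]\to\K$ has a subsequence
which converges at every $t\in[0,1]$ to an increasing function.
\end{lemma}

\begin{proof}
The functions $t\mapsto\min\{\dist(x,K_n(t)),1\}$ are monotone. By Helly's
theorem and a diagonal argument, along a subsequence they converge for every
$t$ and for every $x$ in a countable dense subset of $\overline\Om$. For fixed
$t$, all cluster points of this subsequence in the compact space $\K$ then have
the same truncated distance function on $\overline\Om$, so they coincide.
Inclusions are preserved in the limit.
\end{proof}

\begin{lemma}\label{mono}
Let $K\colon[0,1]\to\Kmf$ be increasing. For all $t$ outside a countable set,
$P_{K(s)}\xi\to P_{K(t)}\xi$ strongly as $s\to t$, for every
$\xi\in L^2(\Om;\R^2)$.
\end{lemma}

\begin{proof}
For $s\le t$ we have $\St(K(t))\subset\St(K(s))$, hence
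$$
\|P_{K(s)}\xi-P_{K(t)}\xi\|^2=\|P_{K(s)}\xi\|^2-\|P_{K(t)}\xi\|^2\,.
$$
So $t\mapsto P_{K(t)}\xi$ is continuous wherever the monotone function
$t\mapsto\|P_{K(t)}\xi\|^2$ is, that is, outside a countable set. Apply this to
a countable dense set of fields $\xi$, and recall that projections are
contractions.
\end{proof}

\begin{proposition}\label{ef}
Let $g\in AC([0,1];H^1(\Om))$, and let $K\colon[0,1]\to\Kmf$ be increasing and
satisfy condition (d) of Theorem~\ref{main}. Then (e) and (f) are equivalent.
\end{proposition}

\begin{proof}
Put $E(t):=\E(g(t),K(t))$. By (\ref{EP}),
$$
\E(g(t),K(s))-E(t)=E(s)-E(t)
-\big(P_{K(s)}(\nabla g(s)+\nabla g(t))\,\big|\,\nabla g(s)-\nabla g(t)\big)\,.
$$
For a.e.\ $t$, both $E$ and $g$ are differentiable at $t$ and the conclusion of
Lemma~\ref{mono} holds. Dividing by $s-t$ and letting $s\to t$, we find
$$
\frac{d}{ds}\E(g(t),K(s))\Big|_{s=t}
=\dot E(t)-2(P_{K(t)}\nabla g(t)|\nabla\gdot(t))\,.
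$$
It remains to recall that $P_{K(t)}\nabla g(t)=\nabla u(t)$.
\end{proof}

\section{EXISTENCE OF THE QUASI-STATIC EVOLUTION}\label{evolution}

Let $g$ and $K_0$ be as in Theorem~\ref{main}. For $K\in\Kmf$ we introduce the
power
$$
W(t,K):=2(P_K\nabla g(t)|\nabla\gdot(t))\,.
$$
It is bounded in absolute value by the integrable function
$\omega(t):=2\|\nabla g(t)\|\,\|\nabla\gdot(t)\|$, and (\ref{EP}) gives
\begin{equation}\label{fixed}
\E(g(t),K)-\E(g(s),K)=\int_s^tW(\tau,K)\,d\tau\,.
\end{equation}

For $h\in H^1(\Om)$ and $H\in\Kmf$, the functional $\E(h,\cdot)$ has a minimizer
among the sets of $\Kmf$ containing $H$. Indeed, a minimizing sequence has
bounded length, so we can apply (F1), Corollary~\ref{Golab}, and
Theorem~\ref{conv}.

Let $K^0$ be such a minimizer for $h=g(0)$ and $H=K_0$. Given $n\ge1$, put
$K^0_n:=K^0$ and, for $i=1,\dots,n$, let $K^i_n$ be a minimizer for $h=g(i/n)$
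and $H=K^{i-1}_n$. We define $K_n(t):=K_n^{\lfloor nt\rfloor}$ for
$t\in[0,1]$. The function $t\mapsto\E(g(t),K_n(t))$ obeys (\ref{fixed}) between
consecutive nodes $i/n$, and by minimality it can only jump downwards at the
nodes. Hence
\begin{equation}\label{discr}
\E(g(t),K_n(t))\le\E(g(0),K^0)+\int_0^tW(\tau,K_n(\tau))\,d\tau\,.
\end{equation}
In particular $K_n(t)\in\Kml$ with
$\lambda:=\E(g(0),K^0)+\int_0^1\omega\,d\tau$. By Lemma~\ref{Helly} and
Corollary~\ref{Golab} there are an increasing function $K\colon[0,1]\to\Kml$
and a subsequence, to which we restrict from now on, such that $K_n(t)\to K(t)$
for every $t$. Note that $K(0)=K^0$. We put $E(t):=\E(g(t),K(t))$.

\begin{lemma}\label{stab}
For every $t\in[0,1]$ and every $H\in\Kmf$ containing $K(t)$ we have
$E(t)\le\E(g(t),H)$.
\end{lemma}

\begin{proof}
Theorem~\ref{approx} provides sets $H_n\in\Kmf$ with $H_n\supset K_n(t)$,
$H_n\to H$, and
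$\limsup_n\huno(H_n\setminus K_n(t))\le\huno(H\setminus K(t))$. In particular
their lengths are bounded. Let $t_n:=\lfloor nt\rfloor/n$. The set $H_n$ is
admissible in the minimum problem solved by $K_n(t)$, so that
$$
\|P_{K_n(t)}\nabla g(t_n)\|^2\le
\|P_{H_n}\nabla g(t_n)\|^2+\huno(H_n\setminus K_n(t))\,.
$$
By Theorem~\ref{conv} we get
$\|P_{K(t)}\nabla g(t)\|^2\le\|P_H\nabla g(t)\|^2+\huno(H\setminus K(t))$. Now
add $\huno(K(t))$ to both sides.
\end{proof}

\begin{lemma}\label{balance}
For every $t\in[0,1]$ we have
$\displaystyle E(t)=E(0)+\int_0^tW(\tau,K(\tau))\,d\tau$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows by passing to the limit in (\ref{discr}), using
Corollary~\ref{Golab}, Theorem~\ref{conv}, and dominated convergence.

For the opposite inequality let $k\ge1$ and $s_j:=jt/k$. By Lemma~\ref{stab}
and (\ref{fixed}),
$$
E(s_{j-1})\le\E(g(s_{j-1}),K(s_j))
=E(s_j)-\int_{s_{j-1}}^{s_j}W(\tau,K(s_j))\,d\tau
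$$
for $j=1,\dots,k$. Summing over $j$ we obtain
$E(t)\ge E(0)+\int_0^tW(\tau,K(\theta_k(\tau)))\,d\tau$, where
$\theta_k(\tau):=s_j$ for $s_{j-1}<\tau\le s_j$. As $k\to\infty$ the integrand
tends to $W(\tau,K(\tau))$ for a.e.\ $\tau$ by Lemma~\ref{mono}, and it is
dominated by $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (a) and (b) hold by construction. Lemma~\ref{balance} gives (d) and,
since $P_{K(t)}\nabla g(t)=\nabla u(t)$, also (f). Then (e) follows from
Proposition~\ref{ef}. The same proposition shows that every function satisfying
(a), (d), and (e) satisfies (f).

To prove (c), let $0<t\le1$ and let $H\in\Kmf$ contain $K(s)$ for all $s<t$. By
Lemma~\ref{stab}, $E(s)\le\E(g(s),H)$ for $s<t$. Both sides are continuous in
$s$, and (c) follows as $s\to t$.
\end{proof}

\begin{remark}
Lemma~\ref{stab} is the form of the minimality condition adopted in
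\cite[Theorem~7.1]{DT}, so that theorem is proved as well. The argument also
gives the convergence of the discrete scheme. Along the chosen subsequence, for
every $t$, the gradients $P_{K_n(t)}\nabla g(\lfloor nt\rfloor/n)$ of the
discrete displacements tend to $\nabla u(t)$ strongly by Theorem~\ref{conv}, and
$\huno(K_n(t))\to\huno(K(t))$ by (\ref{discr}), Lemma~\ref{balance}, and
Corollary~\ref{Golab}. If $g(0)=0$ one can take $K^0=K_0$, and then
$K(0)=K_0$.
\end{remark}

\end{document}
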